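\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\area}{{\rm area}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\eps}{\varepsilon}

\title{Greedy Anchored Rectangle Packings Cover 43\% of the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{lower-left anchored rectangle packing} assigns to every point of a finite set $S\subset[0,1]^2$ an empty axis-aligned rectangle in the square with that point as its lower-left corner, so that no two rectangles overlap. Freedman asked in 1969 whether half of the square can be covered whenever $S$ contains the origin. The best known guarantee is $0.39$. It comes from a greedy algorithm whose worst-case coverage $\rho$ was known to lie between $0.39$ and $0.433$.

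We prove that $\rho\geq 0.43$. This determines the performance of the greedy algorithm to two decimal places and improves the lower bound for Freedman's problem. The bound $\frac12$ remains open. The proof charges the uncovered area to isosceles right triangles built on the boundary of the \emph{reach} of the points processed so far.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a finite set $S=\{s_1,\ldots,s_n\}$ of \emph{anchors} in $U=[0,1]^2$. A \emph{lower-left anchored rectangle packing} for $S$ consists of $n$ interior-disjoint axis-aligned rectangles in $U$, where the $i$th rectangle has lower-left corner $s_i$ and no anchor in its interior. Anchors on the top or right side of $U$ contribute no area, so we assume $S\subset[0,1)^2$. For a point $s$, put $Q(s)=[x(s),1]\times[y(s),1]$. The \emph{reach} of $S$ is $R(S)=\bigcup_{s\in S}Q(s)$; it contains every packing for $S$.

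The greedy algorithm \textsc{TilePacking} of Dumitrescu and T\'oth~\cite{DT15} labels the anchors in nonincreasing order of $x(s)+y(s)$, with ties broken arbitrarily. Write $S_i=\{s_1,\ldots,s_i\}$. The \emph{tile} of $s_i$ is the staircase polygon $T_i=R(S_i)\setminus R(S_{i-1})$. The algorithm selects a largest rectangle anchored at $s_i$ in the closure of $T_i$. We denote the area of this rectangle by $A_i$, and set
\[
\cov(S)=\sum_{i=1}^n A_i,\qquad \rho=\inf\{\cov(S):\mathbf{0}\in S\}.
\]

\subparagraph{Summary of Results.}
Our main result is that $\rho\geq 0.43$ (Section~\ref{sec:lowerbound}). The previous bounds were $0.39\leq\rho\leq 0.433$~\cite{DKKS21}, so $\rho$ is now known to within $0.003$. For arbitrary anchors, we obtain an $O(n\log n)$-time algorithm that covers $43\%$ of the reach (Section~\ref{sec:algorithm}). We neither prove Freedman's conjecture nor find the exact value of $\rho$; both questions are discussed in Section~\ref{sec:open}.

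\subparagraph{Motivation and Related Previous Work.}
Freedman's conjecture~\cite[p.~345]{Tu69}, popularized by Winkler~\cite{Wi07}, asserts that every $S$ with $\mathbf{0}\in S$ has a packing of area at least $\frac12$. Equally spaced anchors on the diagonal show that no larger constant is possible. Dumitrescu and T\'oth~\cite{DT15} obtained the first positive constant, $\rho\geq 0.091$, and Hoeksma and Maat~\cite{HM21} raised it to $0.1039$. Damerius, Kaaser, Kling, and Schneider~\cite{DKKS21} proved $\rho\geq 0.39$ by charging the tiles to disjoint regions called crowns. They also constructed a set on which \textsc{TilePacking} covers at most $0.433$. Bian~\cite{Bi18} confirmed the conjecture for several special configurations and for $n\leq 9$.\footnote{The preprint~\cite{BBB13} announces a proof of the conjecture. However, the proof of its Lemma~4 assumes a strict inequality between two areas that are equal by its Lemma~2, and the later literature treats the conjecture as open.}

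Our charging scheme resembles one in the work of Akitaya, Jones, Stalfa, and T\'oth~\cite{AJST18} on the reach of anchored \emph{squares}, a notion due to Balas et al.~\cite{BDT17}. They cut the complement of the reach into rectangles and pay for a $w\times h$ rectangle with isosceles right triangles: either one triangle with hypotenuse $w+h$, or two triangles with legs $w$ and $h$. We attach both kinds of triangles to the rectangles along the boundary of the growing reach $R(S_i)$, and use their weighted area as a potential. The triangles of the second kind play the role of the crowns of~\cite{DKKS21}, and those of the first kind are responsible for the improvement. The reduction to tiles inscribed in a hyperbola follows the approach of~\cite{DKKS21}; such tiles already appear in~\cite{DT15}.

\section{The Minimum Area of a Greedy Packing}
\label{sec:lowerbound}

The goal of this section is the bound $\cov(S)\geq 0.43$ for all $S$ that contain the origin (Theorem~\ref{thm:main}). We fix two constants and define the \emph{charge} of a $w\times h$ rectangle:
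\[
\gamma=0.14,\qquad \delta=\frac{\gamma}{4}=0.035,\qquad
g(w,h)=\frac{\gamma}{2}(w^2+h^2)+\delta wh .
\]
In terms of the triangles above, $g(w,h)=0.07\cdot\frac{(w+h)^2}{4}+0.105\cdot\frac{w^2+h^2}{2}$. For nonnegative arguments, $g$ is nondecreasing and convex in each variable. It is also \emph{superadditive}: $g(w+w',h+h')\geq g(w,h)+g(w',h')$. We write $a_+=\max(a,0)$.

\subparagraph{Outline.}
Section~\ref{ssec:charging} defines a potential $\Phi$ that starts at $0$ and ends at $\gamma$. We show that step $i$ changes it by at least $\area(T_i)-2A_i$, and summation gives $1-2\,\cov(S)\leq\gamma$. The claim about one step is an inequality for a single staircase. Section~\ref{ssec:classify} reduces this inequality to staircases inscribed in a hyperbola, and Section~\ref{ssec:hyperbolic} proves it for these.

\subsection{Charging Scheme}
\label{ssec:charging}

A set is in \emph{general position} if its points have distinct $x$-coordinates and distinct $y$-coordinates.

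\begin{lemma}\label{lem:genpos}
To prove $\rho\geq 0.43$, it is enough to consider sets in general position.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_n=\mathbf{0}$ be the order used by the algorithm, and move each $s_i$ to $s_i+(n-i)(\eps,\eps)$. For all small $\eps>0$, the new set $S^\eps$ lies in $[0,1)^2$, contains the origin, is in general position, and is processed in the same order. Along a suitable sequence $\eps\to0$, the $i$th rectangle selected for $S^\eps$ converges for every $i$. Its limit is anchored at $s_i$ and meets $R(S_{i-1})$ in a set of area zero, so the limit has area at most $A_i$. Hence $\cov(S)\geq\liminf_{\eps\to0}\cov(S^\eps)$.
\end{proof}

Let $p_1,\ldots,p_\mu$ be the minimal points of a nonempty set $S$ in the coordinatewise order, listed from left to right. Put $p_0=(x(p_1),1)$ and $p_{\mu+1}=(1,y(p_\mu))$. The \emph{notches} of $S$ are the axis-aligned rectangles with diagonals $p_jp_{j+1}$, for $0\leq j\leq\mu$. The first and the last notch are segments, and the interiors of the others lie in $U\setminus R(S)$. Let $\Phi(S)$ be the total charge of the notches, and let $\Phi(\emptyset)=0$. If $\mathbf{0}\in S$, then
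\begin{equation}\label{eq:final}
\Phi(S)=g(0,1)+g(1,0)=\gamma .
\end{equation}

We describe one step of the algorithm as follows (Fig.~\ref{fig:step}). A \emph{staircase} $\Sigma$ consists of $k\geq1$ \emph{corners} $(x_j,y_j)$ and two numbers $\ell$ and $m$ such that
\[
0\leq x_1\leq\dots\leq x_k=:W,\qquad H:=y_1\geq\dots\geq y_k\geq0,\qquad 0\leq\ell\leq H,\qquad 0\leq m\leq W .
\]
Put $w_1=\ell+x_1$ and $w_j=x_j-x_{j-1}$ for $j>1$. Put $h_k=y_k+m$ and $h_j=y_j-y_{j+1}$ for $j<k$. Let $\area(\Sigma)$ be the area of $\bigcup_j[0,x_j]\times[0,y_j]$, let $A(\Sigma)=\max_j x_jy_j$, and define
\[
F(\Sigma)=\area(\Sigma)+\sum_{j=1}^k g(w_j,h_j)-g(\ell,H)-g(W,m).
\]
These quantities are invariant under reflection in the line $x=y$, which exchanges $\ell$ and $m$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.75,font=\small]
\begin{scope}
\fill[black!15] (-1.6,1.8) rectangle (1,3);
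\fill[black!15] (1,.9) rectangle (2.4,1.8);
\fill[black!15] (2.4,-1) rectangle (4,.9);
\draw[thick] (-1.6,3.7)--(-1.6,3)--(1,3)--(1,1.8)--(2.4,1.8)--(2.4,.9)--(4,.9)--(4,-1)--(4.8,-1);
\draw[dashed] (0,3)--(0,0)--(4,0);
\foreach \a/\b in {-1.6/3,1/1.8,2.4/.9,4/-1,0/0} \fill (\a,\b) circle (2.3pt);
\node[below left] at (0,0) {$s_i$};
\node[left] at (-1.6,3) {$(-\ell,H)$};
\node[below] at (4,-1) {$(W,-m)$};
\node[above right] at (1,3) {$(x_1,y_1)$};
\node[above right] at (4,.9) {$(x_k,y_k)$};
\node at (0,-1.7) {(a)};
\end{scope}
\begin{scope}[xshift=10cm]
\fill[black!15] (-1.6,0) rectangle (0,3);
\fill[black!15] (0,-1) rectangle (4,0);
\draw[thick] (-1.6,3.7)--(-1.6,3)--(0,3)--(0,0)--(4,0)--(4,-1)--(4.8,-1);
\draw[dashed] (0,3)--(1,3)--(1,1.8)--(2.4,1.8)--(2.4,.9)--(4,.9)--(4,0);
\foreach \a/\b in {-1.6/3,1/1.8,2.4/.9,4/-1,0/0} \fill (\a,\b) circle (2.3pt);
\node at (1,.8) {$T_i$};
\node at (-.8,1.5) {$\ell\times H$};
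\node at (2,-.5) {$W\times m$};
\node at (0,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The boundary of the reach (bold) and the notches (shaded), (a) before and (b) after step $i$.}
\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:step}
Let $S$ be in general position. For every $i$, there is a staircase $\Sigma$ with $A(\Sigma)=A_i$ and
\[
\area(T_i)\leq F(\Sigma)+\Phi(S_i)-\Phi(S_{i-1}).
\]
\end{lemma}
\begin{proof}
Use coordinates with origin $s_i$. Every point of $S_{i-1}$ satisfies $x+y\geq0$. Hence the minimal points of $S_{i-1}$ form three consecutive groups, possibly empty, which lie to the upper left, upper right, and lower right of $s_i$.

Denote the points of the middle group by $(x_j,y_{j+1})$, for $1\leq j<k$. Denote the last point of the first group by $(-\ell,H)$; if this group is empty, let $\ell=0$ and let $H$ be the distance from $s_i$ to the top side of $U$. Similarly, denote the first point of the third group by $(W,-m)$; if this group is empty, let $m=0$ and let $W$ be the distance to the right side of $U$. Put $y_1=H$ and $x_k=W$. The condition $x+y\geq0$ gives $\ell\leq H$ and $m\leq W$, so we have defined a staircase $\Sigma$. The closure of $T_i$ is $\bigcup_j[0,x_j]\times[0,y_j]$. Therefore $\area(\Sigma)=\area(T_i)$ and $A(\Sigma)=A_i$.

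In the list of minimal points, step $i$ replaces the middle group by $s_i$. This creates two notches, of dimensions $\ell\times H$ and $W\times m$. If $i=1$, no notch is destroyed. Otherwise $k$ notches are destroyed. The $j$th of them has dimensions $w_j\times h_j$, except that the first has width $0$ if the first group is empty, and the last has height $0$ if the third group is empty. Since $g$ is nondecreasing,
\[
\Phi(S_i)-\Phi(S_{i-1})\geq g(\ell,H)+g(W,m)-\sum_{j=1}^k g(w_j,h_j)=\area(\Sigma)-F(\Sigma).\qedhere
\]
\end{proof}

Call a staircase \emph{bad} if $F(\Sigma)>2A(\Sigma)$. We shall prove that no staircase is bad.

\subparagraph{Remark.}
The mixed term $\delta wh$ is essential. Take $W=H=\ell=m=1$ and place the corners densely on the hyperbola $xy=0.23$. With $\delta=0$, this staircase is bad for every $\gamma\leq0.22$, so the method could not exceed $0.39$. The two new notches in this example are squares, and the mixed term increases their charge. It costs nothing in~\eqref{eq:final}, where both notches are segments.

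\subsection{Classification of Extremal Staircases}
\label{ssec:classify}

For $t>0$, let
\[
\varphi(t)=1-\gamma\Big(t+\frac1t\Big).
\]
We have $\varphi(1/t)=\varphi(t)$. The function $\varphi$ decreases on $[1,\infty)$, with $\varphi(1)=0.72$, $\varphi(4)=0.405$, and $\varphi(7)=0$. A staircase is \emph{hyperbolic} if
\begin{itemize}
\item[(H1)] $k\geq2$ and $0<x_1<\dots<x_k$,
\item[(H2)] $x_jy_j=1$ for $1\leq j\leq k$, and
\item[(H3)] $\varphi(x_j^2)>-\delta$ for $1<j<k$.
\end{itemize}

\begin{lemma}\label{lem:classify}
If some staircase is bad, then some hyperbolic staircase is bad.
\end{lemma}
\begin{proof}
A staircase with one corner is not bad, since it satisfies
\[
F=WH+\gamma(\ell W+mH)+\delta(\ell m+WH)\leq(1+2\gamma+2\delta)WH\leq2WH .
\]
Let $k\geq2$ be the smallest number of corners of a bad staircase, and let $\Sigma$ be any bad staircase with $k$ corners. Deleting a corner does not increase $A$, so it must strictly decrease $F$.

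\subparagraph{Deleting a corner.}
For $1<j<k$, the deletion of corner $j$ reduces the area by $w_jh_j$. It replaces the three terms of $\sum g$ with indices $j-1$, $j$, and $j+1$ by $g(w_{j-1},h_{j-1}+h_j)+g(w_j+w_{j+1},h_{j+1})$. Thus $F$ changes by
\[
\gamma(h_{j-1}h_j+w_jw_{j+1})+\delta(w_{j-1}h_j+w_jh_{j+1})-(1+\delta)w_jh_j .
\]
This change is negative, and so
\begin{equation}\label{eq:delete}
\gamma(h_{j-1}h_j+w_jw_{j+1})<(1+\delta)w_jh_j\qquad(1<j<k).
\end{equation}
In particular, $w_j>0$ and $h_j>0$ for $1<j<k$.

If $h_1=0$, delete corner $1$ and keep $\ell$. Then $F$ changes by $g(w_1+w_2,h_2)-g(w_1,0)-g(w_2,h_2)$. If $x_1=0$, delete corner $1$ and replace $\ell$ by $0$. Then $F$ changes by $g(\ell,H)-g(\ell,h_1)-g(0,y_2)$. Both changes are nonnegative by superadditivity, so neither case occurs. By reflection, $w_k>0$ and $y_k>0$ as well. We conclude that every bad staircase with $k$ corners satisfies
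\begin{equation}\label{eq:strict}
0<x_1<\dots<x_k\qquad\text{and}\qquad y_1>\dots>y_k>0 .
\end{equation}

\subparagraph{Moving a corner.}
Put $A=A(\Sigma)>0$ and $x_0=0$. For an index $j<k$, let $x_j$ vary in the interval $[x_{j-1},\min(x_{j+1},A/y_j)]$, keeping all other data fixed. The result is a staircase with the same $W$ and $H$, and all products $x_iy_i$ remain at most $A$. The area is an affine function of $x_j$, so $F$ is a convex function of $x_j$. We may therefore move $x_j$ to an endpoint of the interval without decreasing $F$. The staircase remains bad, and~\eqref{eq:strict} forces $x_j=A/y_j$. Do this for $j=1,\ldots,k-1$, and then treat $y_k\in[0,\min(y_{k-1},A/x_k)]$ in the same way. Now all corners lie on the hyperbola $xy=A$.

Both $F$ and $A$ are homogeneous of degree two, so scaling yields a bad staircase with (H1) and (H2). For this staircase, dividing~\eqref{eq:delete} by $w_jh_j$ gives
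\[
1+\delta>\gamma\Big(\frac{1}{x_{j-1}x_j}+x_jx_{j+1}\Big)>\gamma\Big(\frac1{x_j^2}+x_j^2\Big),
\]
which is (H3).
\end{proof}

\subsection{Hyperbolic Staircases}
\label{ssec:hyperbolic}

Fix a hyperbolic staircase $\Sigma$. We need to show that $F(\Sigma)\leq2$. Put $t_j=x_j^2$ for all $j$, and for $1\leq j<k$ put
\[
q_j=\frac{x_j}{x_{j+1}},\qquad z_j=1-q_j,\qquad u_j=x_jx_{j+1}=\frac{t_j}{q_j}=q_jt_{j+1}.
\]
Since $\varphi(7.3)<-\delta$, property (H3) implies
\begin{equation}\label{eq:range}
1/7.3<t_j<7.3\qquad(1<j<k).
\end{equation}

\begin{lemma}\label{lem:formula}
We have
\[
F(\Sigma)-1\leq\sum_{j=1}^{k-1}z_j\varphi(u_j)+\delta\Big(z_1+z_{k-1}+\sum_{j=2}^{k-1}z_{j-1}z_j\Big)
+\Big(\gamma-\frac{\delta}{u_1}\Big)_++(\gamma-\delta u_{k-1})_+ .
\]
\end{lemma}
\begin{proof}
First suppose that $\ell=m=0$. Then $\area(\Sigma)=1+\sum_{j<k}z_j$, and
\[
W^2-\sum_{j=1}^k w_j^2=2\sum_{j<k}x_jw_{j+1}=2\sum_{j<k}z_ju_j,\qquad
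H^2-\sum_{j=1}^k h_j^2=2\sum_{j<k}y_{j+1}h_j=2\sum_{j<k}\frac{z_j}{u_j}.
\]
Furthermore, $w_1h_1=z_1$, $w_kh_k=z_{k-1}$, and $w_jh_j=z_{j-1}z_j$ for $1<j<k$. So $F(\Sigma)-1$ equals the right-hand side without its last two terms.

General values of $\ell$ and $m$ add $\ell(\gamma x_1-\delta y_2)+m(\gamma y_k-\delta x_{k-1})$ to $F$. Since $0\leq\ell\leq1/x_1$ and $0\leq m\leq x_k$, this is at most the sum of the last two terms.
\end{proof}

We compare the bound in Lemma~\ref{lem:formula} with a telescoping sum. Let
\[
\Psi(t)=\frac12\ln t-\frac{\gamma}{2}\Big(t-\frac1t\Big),\qquad M=\Psi(7)=\frac12\ln7-0.48=0.49295\ldots
\]
Note that $\Psi(1/t)=-\Psi(t)$ and $\Psi'(t)=\varphi(t)/(2t)$. The next lemma handles the inner steps of the staircase, and the one after it handles the two outer steps.

\begin{lemma}\label{lem:inner}
If $k\geq3$, then $\displaystyle\sum_{j=2}^{k-2}\big(z_j\varphi(u_j)+\delta z_j^2\big)\leq\Psi(t_{k-1})-\Psi(t_2)+0.0018$.
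\end{lemma}
\begin{proof}
For $2\leq j\leq k-2$, let $E_j=z_j\varphi(u_j)+\delta z_j^2-\Psi(t_{j+1})+\Psi(t_j)$. The substitution $(t_j,t_{j+1})\mapsto(1/t_{j+1},1/t_j)$, which comes from reflecting the staircase, preserves $E_j$ and inverts $u_j$. It is therefore enough to show that the terms $E_j$ with $u_j\geq1$ sum to at most $0.0009$.

Consider such a term, and write $t,t',q,z,u$ for $t_j,t_{j+1},q_j,z_j,u_j$. We have $t=uq$ and $t'=u/q$, so
\[
\Psi(t')-\Psi(t)=-\ln q-\frac\gamma2\Big(u+\frac1u\Big)\Big(\frac1q-q\Big).
\]
Using $\frac12(\frac1q-q)-z=\frac{z^2}{2q}$ and $-\ln q=\sum_{i\geq1}z^i/i$, we obtain
\begin{equation}\label{eq:error}
E_j=\frac{z^2}{2}\Big(2\delta+\gamma\Big(t'+\frac1t\Big)-\sum_{i\geq0}\frac{2z^i}{i+2}\Big).
\end{equation}
Since $u\geq1$, we have $1/q\leq t'<7.3$ by~\eqref{eq:range}, and
\[
\frac1t-\frac1{t'}\leq\frac1q-q=2z+z^2+z^3+z^4+\frac{z^5}{q}.
\]
Hence the outer parenthesis in~\eqref{eq:error} is at most
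\[
2\delta-\varphi(t')-0.38z-\big(0.36z^2+0.26z^3+0.19z^4-0.74z^5\big)\leq2\delta-\varphi(t')-0.38z .
\]
This has two consequences. First, $E_j>0$ implies $t'>6.4$, because $t'\geq1$ and $\varphi(6.4)>2\delta$. Second, (H3) gives
\[
E_j\leq\frac{z^2}{2}(0.105-0.38z)\leq\min(0.0006,\ 0.004z).
\]
Here the two bounds follow by maximizing a cubic at $z=\frac{7}{38}$ and a quadratic at $z=\frac{21}{152}$.

Among the positive terms, at most one has $t<6.4$. The others correspond to interior-disjoint intervals $[t,t']\subset[6.4,7.3]$. As $z\leq\frac12\ln(t'/t)$, their values of $z$ sum to at most $\frac12\ln\frac{7.3}{6.4}<0.07$. The total is at most $0.0006+0.004\cdot0.07<0.0009$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $t\geq\frac18$, $0<z<1$, $q=1-z$, and $u=t/q$. Then
\[
z\varphi(u)+\delta z+\frac{\delta z^2}{2}+(\gamma-\delta u)_+\leq M-\Psi(t)+0.006 .
\]
\end{lemma}
\begin{proof}
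Fix $z$ and $\theta\in\{0,1\}$. It suffices to show that
\[
f(t)=z\varphi(t/q)+\delta z+\frac{\delta z^2}{2}+\theta\Big(\gamma-\frac{\delta t}{q}\Big)+\Psi(t)-M
\]
is at most $0.006$ for all $t\geq\frac18$. On $[4,8]$, the function $\Psi$ first increases and then decreases, and both $\Psi(4)$ and $\Psi(8)$ exceed $0.43$. For $\frac18\leq t\leq\frac14$, we therefore have
\[
f(t)<0.72+0.0525+0.14-0.43-0.49<0.
\]

Collecting terms and using $\delta=\gamma/4$, we can write $f(t)=P-M+\frac12\ln t-\alpha t+\beta/t$, where
\[
P=\theta\gamma+(1+\delta)z+\frac{\delta z^2}{2},\qquad N=\frac{1+z+\theta/2}{q},\qquad
\alpha=\frac{\gamma N}{2},\qquad\beta=\frac{\gamma(1-2zq)}{2}.
\]
Since $f(t)\to-\infty$ as $t\to\infty$, it remains to bound $f$ at a local maximum $t^*$, if there is one. We have $f'(t)=-(2\alpha t^2-t+2\beta)/(2t^2)$. Thus $t^*$ is the larger root of this quadratic:
\[
t^*=\frac{1+r}{4\alpha},\qquad r=\sqrt{1-16\alpha\beta}=\sqrt{1-4\gamma^2N(1-2zq)} .
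\]
Observe that $N(1-2zq)\geq(1+z)(1-2zq)/q=1+2z^3/q$. It follows that $0\leq r\leq r_0$, where $r_0=\sqrt{1-4\gamma^2}=0.96$. Now $\alpha t^*=\frac{1+r}{4}$, $\beta/t^*=\frac{1-r}{4}$, and $M=\frac12\big(\ln\frac{1+r_0}{2\gamma}-r_0\big)$. Consequently,
\begin{equation}\label{eq:critical}
f(t^*)=P-\frac12\ln N+\frac12\int_r^{r_0}\frac{v}{1+v}\,dv\leq P-\frac12\ln N+D,
\end{equation}
where
\[
D=\frac{r_0^2-r^2}{4}=\gamma^2\big(N(1-2zq)-1\big)\qquad\text{and}\qquad D\leq\frac{r_0^2}{4}=0.2304 .
\]
There are three cases.

\subparagraph{Case~1: $z\geq0.8$.}
The derivative of $P-\frac12\ln N$ with respect to $z$ is at most $1.07-\frac1{2q}<0$. Evaluating at $z=0.8$, we find that
\[
f(t^*)\leq0.14\,\theta+0.8392+0.2304-\frac12\ln(9+2.5\,\theta).
\]
This is negative for both values of $\theta$, since $\frac12\ln9>1.09$ and $\frac12\ln11.5>1.22$.

\subparagraph{Case~2: $z\leq0.8$ and $\theta=0$.}
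Here $\frac12\ln N\geq z+z^3/3+z^5/5$. Since $1/q=1+z+z^2/q\leq1.8+5z^2$, we also have $D=2\gamma^2z^3/q\leq0.071z^3+0.196z^5$. Hence~\eqref{eq:critical} yields
\[
f(t^*)\leq0.035z+0.0175z^2-0.26z^3 .
\]
Over $z\geq0$, this cubic is largest at the positive root of $0.78z^2=0.035(1+z)$, which lies between $0.235$ and $0.236$. Its value there is at most $0.035\cdot0.236+0.0175\cdot0.236^2-0.26\cdot0.235^3<0.006$.

\subparagraph{Case~3: $z\leq0.8$ and $\theta=1$.}
The right-hand side of~\eqref{eq:critical} is
\[
G(z)=\gamma+(1+\delta)z+\frac{\delta z^2}{2}-\frac12\ln\frac{1.5+z}{1-z}+\gamma^2\Big(\frac{2.5}{1-z}-2-3z-2z^2\Big).
\]
With $v=1/q\in[1,5]$, its second derivative is
\[
G''(z)=\Big(\delta-4\gamma^2+\frac{1}{2(1.5+z)^2}\Big)-\Big(\frac{v^2}{2}-0.098v^3\Big).
\]
The first parenthesis is less than $0.18$. The second first increases and then decreases on $[1,5]$, and takes the values $0.402$ and $0.25$ at the endpoints. So $G$ is concave on $[0,0.8]$ and lies below its tangent at $0.4$. Substitution gives $G(0.4)<-0.0068$ and $|G'(0.4)|<0.002$. Therefore $G(z)<-0.0068+0.4\cdot0.002<0$.
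\end{proof}

\begin{lemma}\label{lem:nobad}
No staircase is bad.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:classify}, it suffices to show that $F(\Sigma)-1\leq1$ when $\Sigma$ is hyperbolic.

Suppose first that $k=2$, and write $u=u_1$. By reflection, we may assume that $u\geq1$. If $u\geq4$, then Lemma~\ref{lem:formula} gives $F(\Sigma)-1\leq0.405+2\delta+\gamma<1$. If $1\leq u\leq4$, then $\varphi(u)>0$ and $\delta u\leq\gamma$, so the same lemma gives
\[
F(\Sigma)-1\leq\varphi(u)+2\delta+2\gamma-\delta\Big(u+\frac1u\Big)=1-(\gamma+\delta)\Big(u+\frac1u-2\Big)\leq1 .
\]

Now suppose that $k\geq3$. Use $z_{j-1}z_j\leq\frac12(z_{j-1}^2+z_j^2)$ in Lemma~\ref{lem:formula}. The resulting bound splits into three parts: the sum in Lemma~\ref{lem:inner}, the left-hand side of Lemma~\ref{lem:outer} for $(t,z,u)=(t_{k-1},z_{k-1},u_{k-1})$, and the same left-hand side for $(t,z,u)=(1/t_2,z_1,1/u_1)$. In both applications, $t\geq\frac18$ by~\eqref{eq:range}. Therefore
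\begin{align*}
F(\Sigma)-1&\leq\big(\Psi(t_{k-1})-\Psi(t_2)+0.0018\big)+\big(M-\Psi(t_{k-1})+0.006\big)+\big(M+\Psi(t_2)+0.006\big)\\
&=2M+0.0138<0.986+0.0138<1.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:potential}
Every set $S$ in general position satisfies $\area(R(S))\leq2\,\cov(S)+\Phi(S)$.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:step} and~\ref{lem:nobad} give $\area(T_i)\leq2A_i+\Phi(S_i)-\Phi(S_{i-1})$. Sum over $i=1,\ldots,n$.
\end{proof}

\begin{theorem}\label{thm:main}
For every finite set $S\subset[0,1)^2$ that contains the origin, \textsc{TilePacking} returns a lower-left anchored rectangle packing of area at least $0.43$. Consequently, $0.43\leq\rho\leq0.433$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:genpos}, we may assume general position. Since $R(S)=U$, Corollary~\ref{cor:potential} and~\eqref{eq:final} give $\cov(S)\geq\frac12(1-\gamma)=0.43$. The upper bound is due to Damerius et al.~\cite[Theorem~2]{DKKS21}.
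\end{proof}

The constant improves slightly when the staircase seen from the origin has short steps.

\begin{corollary}\label{cor:fine}
Let $S$ be in general position with $\mathbf{0}\in S$. If every notch of $S\setminus\{\mathbf{0}\}$ has width and height at most $\eps$, then $\cov(S)\geq\frac12(1-e^{-2})-0.09\,\eps$.
\end{corollary}
\begin{proof}
The widths of the notches sum to at most $1$, and so do their heights. Hence $\Phi(S_{n-1})\leq(\gamma+\delta)\eps$. The last tile lies in $U$ below the hyperbola $xy=A_n$, so
\[
\area(T_n)-2A_n\leq A_n\big(\ln(1/A_n)-1\big)\leq e^{-2}.
\]
Adding Corollary~\ref{cor:potential} for $S_{n-1}$ gives $1\leq2\,\cov(S)+e^{-2}+0.175\,\eps$.
\end{proof}

\section{Algorithm for Arbitrary Anchors}
\label{sec:algorithm}

Without an anchor at the origin, the reach may be arbitrarily small. A standard decomposition turns Theorem~\ref{thm:main} into a guarantee relative to the reach.

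\begin{theorem}\label{thm:algorithm}
Given any set $S\subset[0,1)^2$ of $n$ anchors, a lower-left anchored rectangle packing of area at least $0.43\,\area(R(S))$ can be found in $O(n\log n)$ time. In particular, its area is at least $0.43$ times the optimum.
\end{theorem}
\begin{proof}
Sort $S$ and extract its minimal points $p_1,\ldots,p_\mu$ from left to right. Put $x(p_{\mu+1})=1$. The boxes $B_j=[x(p_j),x(p_{j+1}))\times[y(p_j),1)$ are pairwise disjoint, they contain all anchors, and their total area is $\area(R(S))$. Each box has an anchor at its lower-left corner. Map $B_j$ onto $[0,1)^2$ by translating it and scaling the two axes, run \textsc{TilePacking} on the image of $S\cap B_j$, and map the rectangles back. By Theorem~\ref{thm:main}, they cover an area of at least $0.43\,\area(B_j)$. \textsc{TilePacking} takes $O(n_j\log n_j)$ time on $n_j$ anchors~\cite{DT15}, which gives $O(n\log n)$ time overall. The last claim holds because every packing lies in $R(S)$.
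\end{proof}

\section{Open Problems}
\label{sec:open}

The constant in Freedman's problem is now known to lie between $0.43$ and $0.5$. A finer analysis of \textsc{TilePacking} can gain at most another $0.003$, so substantial progress requires other packings. Does the best of several sweep directions always cover more than $0.433$? For the greedy algorithm itself, Corollary~\ref{cor:fine} and the construction in~\cite{DKKS21} point to the value $\frac12(1-e^{-2})=0.4323\ldots$. Is this the exact value of $\rho$?

\end{document}
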